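\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{ass}{Assumption}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\gFDP}{\gamma\text{-FDP}}

\title{Controlling the false discovery proportion\\ under arbitrary Gaussian dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, He and Sarkar [\textit{Ann. Statist.} \textbf{42} (2014) 1070--1101] proved that the stepup procedure with the Lehmann--Romano critical values keeps the $\gamma$-FDP, the probability that the false discovery proportion exceeds $\gamma$, at or below $\alpha$ when the null $p$-values are positively dependent. We show that for normal test statistics the dependence condition can be dropped at a cost of essentially second order. For any number of one-sided or two-sided tests, any correlation matrix, any $\gamma$ and any $\alpha\le 0.001$, the $\gamma$-FDP is at most $\alpha+230\alpha^2\log(1/\alpha)$. The best dimension-free bounds available so far were $e\alpha$ for two-sided tests and $2e\alpha$ for one-sided tests. The leading constant $1$ is optimal in both cases. For one-sided tests the remainder is also optimal up to its logarithm, since the $\gamma$-FDP can reach $\alpha+\{1/4-o(1)\}\alpha^2$. The upper bound comes from a Simes inequality, with the same remainder, for arbitrary Gaussian vectors.
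\end{abstract}

\section{Introduction}

When test statistics are correlated, the false discovery proportion (FDP) can be far from its mean, and it is natural to control its upper tail. Lehmann and Romano (2005) gave a stepdown procedure for which $\gFDP=\Pr(\mathrm{FDP}>\gamma)$ is at most a prescribed level $\alpha$. Guo, He and Sarkar (2014, Theorem 3.1) showed that the more powerful stepup procedure with the same critical values has the same property. Both results assume positive dependence among the null $p$-values, which enters through the inequality of Simes (1986); see Sarkar (1998), Benjamini and Yekutieli (2001) and Delattre and Roquain (2015). The later closed testing bounds of Goeman et al.\ (2019) rest on the same inequality. For general dependence, the Simes inequality holds only with an extra factor that grows like the logarithm of the number of tests [Hommel (1983)], and the critical values have to be reduced [Romano and Shaikh (2006)].

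Positive dependence is a real restriction even for normal test statistics. For one-sided tests it excludes every negative correlation, and for two-sided tests it can fail with only three statistics. The correlation matrix is also usually unknown. We therefore ask how large the $\gamma$-FDP of the unmodified stepup procedure can be when the null statistics are jointly normal and nothing else is assumed. The corresponding question for the false discovery rate (FDR) has an unfavorable answer. The Benjamini--Hochberg procedure can exceed its level for two-sided normal tests [Dobriban (2026)], by a factor that is unbounded as the level tends to zero [Lei (2026)].

Several recent papers on the Gaussian Simes inequality bear on this question. For a fixed correlation matrix, Chi, Ramdas and Wang (2025) bound the size of the Simes test by $\alpha+o(\alpha)$. Lyu and Wang (2026) make this uniform over correlation matrices of a fixed dimension, and they obtain $\alpha+\alpha^2/2+O(\alpha^3)$ in all dimensions when no correlation is positive. For two-sided tests, Zhang (2026) proves the exact inequality below a level that depends on the dimension, for three tests at level $0.05$, and for certain sparse or block matrices. The closest work to ours is that of Wei (2026), who gives the bounds $e\alpha$ for two-sided tests and $2e\alpha$ for one-sided tests, in every dimension and for every correlation matrix.

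We replace Wei's factors $e$ and $2e$ by $1+O\{\alpha\log(1/\alpha)\}$, still uniformly in the dimension and the correlation matrix. Thus the worst-case $\gamma$-FDP under Gaussian dependence, unlike the worst-case FDR, is asymptotic to its nominal level. For one-sided tests we also show that the worst-case excess over $\alpha$ is $\alpha^{2+o(1)}$ for every $\gamma$.

Section~\ref{sec2} gives the notation and the assumption. Section~\ref{sec3} contains the upper bounds and Section~\ref{sec4} the lower bounds. Section~\ref{sec5} states what remains open. Three supporting lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec2}

Consider $n$ null hypotheses with ordered $p$-values $P_{(1)}\le\cdots\le P_{(n)}$. Let $n_0\ge1$ of them be true, with $p$-values $\widehat P_1,\ldots,\widehat P_{n_0}$ and order statistics $\widehat P_{(1)}\le\cdots\le\widehat P_{(n_0)}$. Given critical values $\alpha_1\le\cdots\le\alpha_n$, a stepwise procedure rejects the hypotheses with the $R$ smallest $p$-values. For the stepup procedure $R=\max\{i:P_{(i)}\le\alpha_i\}$, and for the stepdown procedure $R=\max\{i:P_{(j)}\le\alpha_j\text{ for all }j\le i\}$, with $\max\emptyset=0$. If $V$ true null hypotheses are rejected, then $\mathrm{FDP}=V/(R\vee1)$ and $\gFDP=\Pr(V>\gamma R)$ for $\gamma\in[0,1)$. The Lehmann--Romano critical values are
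\begin{equation}\label{LR}
\alpha_i=\frac{(\lfloor\gamma i\rfloor+1)\alpha}{n+\lfloor\gamma i\rfloor+1-i},\qquad i=1,\ldots,n.
\end{equation}

Write $\phi$ for the standard normal density, $Q$ for its upper tail probability and $\lambda=\phi/Q=-(\log Q)'$. We use the standard facts that $\lambda$ is increasing and
\begin{equation}\label{mills}
x\le\lambda(x)\le x+1/x,\qquad x>0.
\end{equation}

\begin{ass}\label{A}
There is a centered normal vector $(X_1,\ldots,X_{n_0})$ with unit variances such that either
\begin{itemize}
\item[(a)] $\widehat P_i\ge Q(X_i)$ for all $i$ (one-sided tests), or
\item[(b)] $\widehat P_i\ge 2Q(|X_i|)$ for all $i$ (two-sided tests).
\end{itemize}
\end{ass}

The correlation matrix is arbitrary and may be singular. The inequality in (a) allows composite one-sided null hypotheses. The $p$-values of the false null hypotheses are unrestricted and may depend on the $X_i$ in any way.

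\section{Main results}\label{sec3}

We first state the bound on the $\gamma$-FDP and reduce it to an inequality for Gaussian vectors. We then develop the proof of that inequality.

\subsection{Procedures under arbitrary Gaussian dependence}

\begin{theorem}\label{main}
Let $0<\alpha\le0.001$ and $\gamma\in[0,1)$. Under Assumption~\ref{A}, the stepup and the stepdown procedure with the critical values \eqref{LR} both satisfy
\begin{equation}\label{bound}
\gFDP\le\alpha+230\,\alpha^2\log(1/\alpha).
\end{equation}
In particular, both control the $\gamma$-FDP at $\alpha$ if the critical values are divided by $1+230\alpha\log(1/\alpha)$.
\end{theorem}

Theorem~\ref{main} follows from a weighted Simes inequality, proved in Section~\ref{sec32}.

\begin{theorem}\label{simes}
Let $(X_1,\ldots,X_N)$ be a centered normal vector with unit variances, and let $w_1,\ldots,w_N$ be positive numbers with sum one. For $0<\alpha\le0.001$,
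\begin{equation}\label{wsimes}
\Pr\Biggl(\sum_{j=1}^N w_j\one\{Q(X_j)\le t\}\ge\frac t\alpha\ \text{ for some }t\in(0,\alpha]\Biggr)\le\alpha+230\,\alpha^2\log(1/\alpha).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with the reduction used by Guo, He and Sarkar (2014). If $V>\gamma R$, then $V\ge\lfloor\gamma R\rfloor+1$. All rejected $p$-values are at most $\alpha_R$, and $R-V\le n-n_0$. Hence
\[
\widehat P_{(V)}\le\alpha_R\le\frac{V\alpha}{n-R+V}\le\frac{V\alpha}{n_0},
\]
and so
\begin{equation}\label{event}
\{V>\gamma R\}\subseteq\mathcal S_\alpha:=\bigcup_{v=1}^{n_0}\{\widehat P_{(v)}\le v\alpha/n_0\}.
\end{equation}
Under Assumption~\ref{A}(a), $\mathcal S_\alpha$ is contained in the event in \eqref{wsimes} with $N=n_0$ and equal weights. Under Assumption~\ref{A}(b), use the $N=2n_0$ variables $\pm X_i$, again with equal weights. If $\widehat P_{(v)}\le v\alpha/n_0$, then at least $v$ of the numbers $Q(\pm X_i)$ are at most $v\alpha/N$, so the same containment holds. This proves \eqref{bound}. The last assertion follows from \eqref{bound} at the reduced level, since $t\log(1/t)$ is increasing on $(0,0.001]$.
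\end{proof}

\begin{remark}
The right-hand side of \eqref{bound} is less than $2.59\alpha$ throughout the stated range. It is therefore smaller than both of the bounds $e\alpha$ and $2e\alpha$ that follow from Wei (2026) and \eqref{event}. It is less than $1.22\alpha$ at $\alpha=10^{-4}$ and less than $1.03\alpha$ at $\alpha=10^{-5}$. The leading constant cannot be lowered, since $\gFDP=\alpha$ when $n=n_0=1$ and the $p$-value is uniform.
\end{remark}

\begin{remark}
The proof bounds $\Pr(\mathcal S_\alpha)$, and $\mathcal S_\alpha$ does not depend on $\gamma$. Thus the guarantee holds simultaneously over all $\gamma$, and it extends to every method that can err only on $\mathcal S_\alpha$. These include the familywise error rate procedures of Hochberg (1988) and Hommel (1988) and the simultaneous FDP bounds of Goeman et al.\ (2019).

There is also a consequence for the FDR. For the Benjamini--Hochberg procedure at level $q$, put $q_0=qn_0/n$. Su (2018) observed that $\mathrm{FDP}\ge x>0$ implies $\mathcal S_{q_0/x}$. Integrating over $x$, with the trivial bound one where $q_0/x>0.001$, gives $\mathrm{FDR}\le q_0\log(1/q_0)+O(q_0)$ uniformly under Assumption~\ref{A}. The corresponding leading constants in Wei (2026) are $e$ and $2e$.
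\end{remark}

\subsection{The Simes inequality under arbitrary Gaussian dependence}\label{sec32}

The usual argument under positive dependence divides the rejection event among the rejected hypotheses and uses monotonicity of the rejection threshold to bound each share [Benjamini and Yekutieli (2001), Blanchard and Roquain (2008)]. We keep this division. As in Fithian and Lei (2022), we vary a statistic while holding its regression residuals fixed. As in Wei (2026), we stop a smoothed exceedance count at its first crossing. Wei's smoothing makes the count convex and costs the factor $e$. Ours costs only $e^{2\alpha}$, but it yields neither convexity nor monotonicity. The new step is to charge each failure of monotonicity to a further statistic that is large in its own right, and to repeat this until no statistic is left.

Write $X_j=\ip{v_j}{Z}$, where $Z$ is standard normal in $\mathbb R^N$ and the $v_j$ are unit vectors. We regard the quantities below as functions of $Z\in\mathbb R^N$. Put
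\[
a_j=\alpha e^{2\alpha}w_j,\qquad a=\sum_j a_j=\alpha e^{2\alpha},\qquad K(u)=\min\{1,u_+/\alpha\},
\]
and define
\[
H(z,Z)=\sum_j a_jK\bigl(z(X_j-z)\bigr),\qquad \zeta=\zeta(Z)=\min\{z\ge1:H(z,Z)\ge Q(z)\},
\]
with $\min\emptyset=\infty$. Since $H$ is continuous, $\zeta$ is well defined and lower semicontinuous. Also $\zeta>3$, because $H\le a<0.0013<Q(3)$.

The event in \eqref{wsimes} implies $\zeta<\infty$. To see this, suppose that it occurs at $t=Q(z^*)$, so that $z^*>3$. Choose $z\in[z^*-1,z^*]$ with $z+\alpha/z=z^*$. Then $K(z(X_j-z))=1$ whenever $X_j\ge z^*$, so $H(z,Z)\ge e^{2\alpha}t$. By \eqref{mills}, $\log\{Q(z)/t\}\le\lambda(z^*)\alpha/z\le2\alpha$. Hence $H(z,Z)\ge Q(z)$.

It remains to bound $\Pr(\zeta<\infty)$. On $\{\zeta<\infty\}$ let
\[
T=Q(\zeta),\qquad u_j=\zeta(X_j-\zeta).
\]
Call a sequence $I=(i_1,\ldots,i_m)$, $m\ge1$, \emph{admissible} if $v_{i_1},\ldots,v_{i_m}$ are linearly independent. Let $L_I$ be their span, and write $Z=y+W$ with $y\in L_I$ and $W\perp L_I$. Let $r_j$ be the length of the projection of $v_j$ on $L_I$, and put
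\[
Y_j=\ip{v_j}{W}+r_j,\qquad d_j=\{1+\zeta(Y_j-X_j)\}_+ .
\]
The dependence of $y$, $W$, $r_j$, $Y_j$ and $d_j$ on $I$ is suppressed. Finally, let
\begin{equation}\label{defB}
b_{I,j}=\frac{a_j}{T}\Bigl(1+\frac{d_j}{u_j\vee\alpha}\Bigr)\one\{u_j>0,\ d_j>0\},\qquad B_I=\sum_{j=1}^N b_{I,j}.
\end{equation}
Thus $B_I$ is a weighted count of the statistics that exceed $\zeta$ with little help from those indexed by $I$. If $b_{I,j}>0$, then
\begin{equation}\label{Ylarge}
Y_j=\zeta+\frac{u_j+d_j-1}{\zeta}\ge\frac83 .
\end{equation}
In that case $\ip{v_j}{W}>0$, so $v_j\notin L_I$ and the extended sequence $(I,j)$ is admissible.

The following lemma takes the place of monotonicity. It says that, when $B_I\le1$, moving $y$ outward can raise $\zeta$ only slightly. It is proved in the Appendix, as are the next two lemmas.

\begin{lemma}\label{persist}
Let $I$ be admissible, and suppose that $\zeta<\infty$ and $B_I\le1$ at the point $Z=y+W$. If $\theta\ge0$ and $y'\in L_I$ satisfy $\|y'-(1+\theta)y\|\le\theta$, then
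\[
\zeta(y'+W)\le\zeta+\theta B_I/\zeta,
\]
where the right-hand side is evaluated at $Z$.
\end{lemma}

For admissible sequences, define recursively
\[
F_{(i)}=\frac{a_i}{T}\one\{u_i>0\},\qquad F_{(I,j)}=F_I\,b_{I,j},
\]
and set $F_I=B_I=0$ on $\{\zeta=\infty\}$. Since $H(\zeta,Z)\ge T$ and $K(u)\le\one\{u>0\}$, we have $\one\{\zeta<\infty\}\le\sum_iF_{(i)}$. Moreover, $1\le(1-B_I)_++B_I$ gives
\[
F_I\le F_I(1-B_I)_++\sum_{j:\,(I,j)\text{ admissible}}F_{(I,j)}.
\]
An admissible sequence has at most $N$ terms, so iteration yields the finite expansion
\begin{equation}\label{expansion}
\one\{\zeta<\infty\}\le\sum_{I\text{ admissible}}F_I(1-B_I)_+ .
\end{equation}

The sequences of length one give the leading term, with no loss in the constant.

\begin{lemma}\label{first}
For every $i$, $E\{F_{(i)}(1-B_{(i)})_+\}\le a_i$.
\end{lemma}

Each further index costs, after summation, a factor of order $\alpha\log(1/\alpha)$.

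\begin{lemma}\label{higher}
For every admissible $I=(i_1,\ldots,i_m)$ with $m\ge2$,
\[
E\bigl(F_I\one\{B_I\le1\}\bigr)\le12m\,\{8.54\log(1/\alpha)\}^{m-1}\prod_{l=1}^m a_{i_l}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{simes}]
Let $\ell=\log(1/\alpha)\ge6.9$ and $\kappa=8.54a\ell$. Then $\kappa\le8.6\alpha\ell\le0.06$, and therefore
\[
\sum_{m\ge2}m\kappa^{m-1}=\frac{\kappa(2-\kappa)}{(1-\kappa)^2}\le2.2\kappa.
\]
Take expectations in \eqref{expansion} and apply Lemmas~\ref{first} and~\ref{higher}. The sum of $\prod_l a_{i_l}$ over the sequences of length $m$ is at most $a^m$, so
\[
\Pr(\zeta<\infty)\le a+12a\sum_{m\ge2}m\kappa^{m-1}\le\alpha e^{2\alpha}(1+228\alpha\ell)\le\alpha+230\alpha^2\ell .
\]
The last step uses $e^{2\alpha}\le1+2.01\alpha$.
\end{proof}

\section{Lower bounds}\label{sec4}

The exact Simes inequality is known to fail for two negatively correlated one-sided tests [Samuel-Cahn (1996)], so some remainder in \eqref{bound} is necessary. We now show that it cannot be much smaller. Let $\Delta_\gamma(\alpha)$ be the supremum of $\gFDP-\alpha$ for the stepup procedure with the critical values \eqref{LR}, over all $n$ and all distributions satisfying Assumption~\ref{A}(a).

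\begin{proposition}\label{lower}
As $\alpha\downarrow0$,
\begin{itemize}
\item[\textup{(i)}] $\displaystyle\Delta_\gamma(\alpha)\ge\Bigl\{\frac{\log2}{2e}-o(1)\Bigr\}\frac{\alpha^2}{\log(1/\alpha)}$ for every $\gamma\in[0,1)$;
\item[\textup{(ii)}] $\displaystyle\sup_{0\le\gamma<1}\Delta_\gamma(\alpha)\ge\Bigl\{\frac14-o(1)\Bigr\}\alpha^2$.
\end{itemize}
Consequently, by Theorem~\ref{main}, $\Delta_\gamma(\alpha)=\alpha^{2+o(1)}$ for every $\gamma$.
\end{proposition}

\begin{proof}
In both examples all null hypotheses are true and $P_i=Q(X_i)$, so $\gFDP=\Pr(R\ge1)$.

(i) Take $n=2$. Then $\alpha_1=\alpha/2$ and $\alpha_2=\alpha$ for every $\gamma$. Let $z=Q^{-1}(\alpha)$, and let the correlation be $-z^{-2}$. The function
\[
f(s)=\Pr(P_2\le\alpha\mid P_1=\alpha s)=Q\biggl(\frac{z+z^{-2}Q^{-1}(\alpha s)}{\sqrt{1-z^{-4}}}\biggr),\qquad 0<s\le1,
\]
is increasing, and
\begin{align*}
\Pr(R\ge1)-\alpha&=\Pr(P_1\le\alpha,\,P_2\le\alpha)-2\Pr(P_1\le\alpha/2,\,P_2\le\alpha)\\
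&=\alpha\int_0^{1/2}\{f(s+1/2)-f(s)\}\,ds.
\end{align*}
For fixed $s$, $Q^{-1}(\alpha s)=z+\{\log(1/s)+o(1)\}/z$. The arguments of $Q$ in $f(s)$ and $f(s+1/2)$ are thus both $z+1/z+O(z^{-3})$, and they differ by $z^{-3}[\log\{1+1/(2s)\}+o(1)]$. Between them, $\phi$ is asymptotic to $z\alpha/e$. By the mean value theorem and Fatou's lemma,
\[
\liminf_{\alpha\downarrow0}\frac{z^2}{\alpha^2}\{\Pr(R\ge1)-\alpha\}\ge\frac1e\int_0^{1/2}\log\Bigl(1+\frac1{2s}\Bigr)ds=\frac{\log2}{e}.
\]
Since $z^2\sim2\log(1/\alpha)$, this proves (i).

(ii) Take $n=2M$ and $\gamma=1-1/n$. With $\beta=\alpha/2$, the critical values are $\alpha_i=i\beta/M$. Let $U,\varepsilon_1,\ldots,\varepsilon_M$ be independent standard normal variables, let $\rho=(2\log M)^{-1/2}$, and put
\[
X_j=U,\qquad X_{M+j}=-\rho U+\sqrt{1-\rho^2}\,\varepsilon_j,\qquad j=1,\ldots,M.
\]
Fix $\alpha$, condition on $U=x$, and let $M\to\infty$. Write $q=\beta/(1-\beta)$.

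If $Q(x)<q$, choose $t\in(Q(x),q)$. The number $i$ of $p$-values not exceeding $t$ satisfies $i/M\to1+t$ in probability. Since $\beta(1+t)>t$, we have $P_{(i)}\le t\le\alpha_i$ with probability tending to one.

For any $x$ and $s>0$, \eqref{mills} and $\rho\,Q^{-1}(s/M)\to1$ give
\[
M\Pr(P_{M+1}\le s/M\mid U=x)\longrightarrow s\,e^{-x-1/2}.
\]
The numbers of the last $M$ $p$-values in $(0,\alpha_1]$ and $(\alpha_1,\alpha_2]$ therefore converge to independent Poisson variables with mean $\nu=\beta e^{-x-1/2}$. A rejection occurs if the first number is at least one or the second is at least two. The limiting probability of this is $1-(1+\nu)e^{-2\nu}$, which is at least $\nu-2\nu^3$ because $e^{-2\nu}\le1-2\nu+2\nu^2$.

Use the first bound when $Q(x)<q$ and the second otherwise. Fatou's lemma gives
\[
\liminf_{M\to\infty}\Pr(R\ge1)\ge q+\beta-\beta\,Q\bigl(Q^{-1}(q)+1\bigr)-2e^3\beta^3 .
\]
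As $\alpha\downarrow0$, we have $Q(Q^{-1}(q)+1)=o(q)$ and $q+\beta=\alpha+\alpha^2/4+O(\alpha^3)$. This proves (ii).
\end{proof}

\section{Concluding remarks}\label{sec5}

For normal test statistics, the positive dependence condition in the stepup theorem of Guo, He and Sarkar (2014) is not needed to first order in $\alpha$, however many hypotheses are tested. For one-sided tests, the price of dropping it is $\alpha^{2+o(1)}$.

Three questions are left open. First, we do not know whether the logarithm in \eqref{bound} can be removed, which would match Proposition~\ref{lower}(ii). It arises only from integrating the factor $1/(u_j\vee\alpha)$ in \eqref{defB}. Second, our constants give no information at a level such as $0.05$, where the bounds of Wei (2026) remain the best dimension-free ones known to us. Third, our lower bounds concern one-sided tests. For two-sided tests the remainder may be unnecessary. This would follow from the conjectured exact two-sided Gaussian Simes inequality, which we have proved only up to the remainder in \eqref{bound}.

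\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{persist}]
Write $B=B_I$, $z=\zeta+\theta B/\zeta$ and $X_j'=\ip{v_j}{y'+W}$. The vector $y'-(1+\theta)y$ lies in $L_I$ and has length at most $\theta$, so
\[
X_j'\ge X_j+\theta\ip{v_j}{y}-\theta r_j=X_j+\theta(X_j-Y_j).
\]
Since $B\le1$, it follows that
\[
\zeta(X_j'-z)\ge u_j+\theta\zeta(X_j-Y_j)-\theta B\ge u_j-\theta d_j .
\]
As $z\ge\zeta$, we have $K(zs)\ge K(\zeta s)$ for all real $s$. Hence $H(z,y'+W)\ge\sum_ja_jK(u_j-\theta d_j)$.

The difference $K(u_j)-K(u_j-\theta d_j)$ vanishes unless $u_j>0$ and $d_j>0$. In that case, with $c=d_j/(u_j\vee\alpha)$,
\[
K(u_j)-K(u_j-\theta d_j)\le\min\{1,\theta c\}\le\frac{\theta}{1+\theta}(1+c).
\]
For the first inequality, use the Lipschitz constant $1/\alpha$ of $K$ if $u_j\le\alpha$, and use $K(s)\ge s/u_j$ for $s\le u_j$ if $u_j>\alpha$. The second holds because its right-hand side is a weighted average of $1$ and $\theta c$. Summing over $j$ and using $H(\zeta,Z)\ge T$ and $B\le1$, we get
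\[
H(z,y'+W)\ge T\Bigl(1-\frac{\theta B}{1+\theta}\Bigr)\ge\frac{T}{1+\theta B}\ge Te^{-\theta B}\ge Q(z).
\]
The last inequality follows from $\lambda\ge\zeta$ on $[\zeta,z]$. Thus $\zeta(y'+W)\le z$.
\end{proof}

The next two proofs use an elementary change of variables. Let $G\subseteq\mathbb R$ be a Borel set, let $\psi:G\to\mathbb R$ be nondecreasing, and let $c\ge0$ be a Borel function such that
\[
\liminf_{x'\downarrow x,\ x'\in G}\frac{\psi(x')-\psi(x)}{x'-x}\ge c(x)
\]
at every $x\in G$ that is a limit from the right of points of $G$. Then, for every Borel $f\ge0$,
\begin{equation}\label{cov}
\int_G f(\psi(x))\,c(x)\,dx\le\int_{\mathbb R}f(s)\,ds .
\end{equation}
Indeed, extend $\psi$ to a nondecreasing function on $(\inf G,\sup G)$. It is differentiable almost everywhere, and only countably many points of $G$ are isolated from the right. So $\psi'\ge c$ almost everywhere on $G$. For an open interval $J$, the set $\psi^{-1}(J)$ is an interval over which $\psi'$ integrates to at most the length of $J$. The image of the measure $\psi'(x)\,dx$ under $\psi$ is therefore dominated by Lebesgue measure on open sets, hence on Borel sets. This gives \eqref{cov}.

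\begin{proof}[Proof of Lemma~\ref{first}]
For $I=(i)$ we have $Z=X_iv_i+W$, with $X_i$ and $W$ independent. Fix $W$, regard $\zeta$, $T$ and $B=B_{(i)}$ as functions of $x=X_i$, and put
\[
G=\{x:\zeta(x)<x,\ B(x)<1\},\qquad\psi(x)=1-Q(x)/T(x)\in(0,1)\quad(x\in G).
\]
Let $x<x'$ belong to $G$, and write $\zeta,T,B$ for the values at $x$. Lemma~\ref{persist} with $\theta=x'/x-1$ gives $\zeta(x')\le\zeta+\eta(x'-x)$, where $\eta=B/(\zeta x)\le B<1$. Since $\lambda$ is increasing and $\zeta<x$,
\[
\log\frac{T}{T(x')}\le\eta\int_0^{x'-x}\lambda(\zeta+\eta s)\,ds\le B\int_0^{x'-x}\lambda(x+s)\,ds=B\log\frac{Q(x)}{Q(x')}.
\]
Therefore
\[
\psi(x')-\psi(x)\ge\frac{Q(x)}{T}\biggl[1-\Bigl\{\frac{Q(x')}{Q(x)}\Bigr\}^{1-B}\biggr]>0 .
\]
So \eqref{cov} applies with $c(x)=\{1-B(x)\}\phi(x)/T(x)$. Taking $f=\one_{(0,1)}$, we obtain
\[
E\{F_{(i)}(1-B_{(i)})_+\mid W\}=a_i\int_G\frac{1-B(x)}{T(x)}\phi(x)\,dx\le a_i . \qedhere
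\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{higher}]
For $s>0$ define the decreasing functions
\[
g_0(s)=\frac{10}{9}e^{-s/2},\qquad g_1(s)=11e^{-s/2}\Bigl\{1+\frac{1}{e(s\vee\alpha)}\Bigr\},
\]
and set both equal to zero for $s\le0$. Let $g(s_1,\ldots,s_m)=g_0(s_1)\prod_{l=2}^m g_1(s_l)$. We have $\int g_0=20/9$. With $\ell=\log(1/\alpha)\ge6.9$, splitting the integral at $\alpha$ and $1$ gives
\[
\int g_1\le22+\frac{11}{e}\bigl(1+\ell+2e^{-1/2}\bigr)\le8.54\,\ell .
\]
Hence
\begin{equation}\label{intg}
\int_{\mathbb R^m}g\le\frac{20}{9}(8.54\,\ell)^{m-1}.
\end{equation}

\emph{Step 1: a density bound.} Consider any admissible sequence $J$ and an index $j$ with $b_{J,j}>0$. In this paragraph $W,r_j,Y_j,d_j$ refer to $J$. Let $\sigma=(1-r_j^2)^{1/2}>0$ and $\xi=\ip{v_j}{W}/\sigma$. The conditional density of $X_j$ given the statistics indexed by $J$ is $\phi(\xi)/\sigma$. From $Y_j=\sigma\xi+r_j$, \eqref{Ylarge} and the Cauchy--Schwarz inequality,
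\[
\frac1\sigma\le\frac{\xi}{Y_j-1},\qquad\xi^2\ge Y_j^2-1>2 .
\]
The function $s^2\phi(s)$ decreases for $s\ge\sqrt2$. Using \eqref{Ylarge} again,
\[
\frac{\phi(\xi)}{\sigma^2}\le\frac{\xi^2\phi(\xi)}{(Y_j-1)^2}\le\frac{Y_j+1}{Y_j-1}\,e^{1/2}\phi(Y_j)\le\frac{11}{5}e^{3/2}\phi(\zeta)e^{-u_j-d_j}.
\]
Now $\phi(\zeta)/T\le10\zeta/9$ by \eqref{mills}, $d_je^{-d_j}\le1/e$, and $(22/9)e^{3/2}<11$. It follows that
\begin{equation}\label{onestep}
b_{J,j}\,\frac{\phi(\xi)}{\sigma}\le\sigma e^{-u_j/2}\,a_j\,\zeta\,g_1(u_j).
\end{equation}
Similarly, $\phi(X_i)\le\phi(\zeta)e^{-u_i}$ gives $F_{(i)}\phi(X_i)\le e^{-u_i/2}a_i\zeta g_0(u_i)$.

Return to $I$. Let $p$ be the density of $x=(X_{i_1},\ldots,X_{i_m})$, and let $u=(u_{i_1},\ldots,u_{i_m})$. Let $D\in(0,1]$ be the product of the successive conditional standard deviations $\sigma$. Thus $D$ is the absolute determinant of the linear bijection $y\mapsto x$ from $L_I$ to $\mathbb R^m$. Multiplying the preceding bounds along $I$, we obtain on $\{\zeta<\infty\}$
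\begin{equation}\label{density}
F_I\,p(x)\le\tau\,\zeta^m g(u)\prod_{l=1}^m a_{i_l},\qquad\text{where }\tau=D\exp\Bigl(-\frac12\sum_{l=1}^m u_{i_l}\Bigr).
\end{equation}

The vector $x$ is independent of the residual $W\perp L_I$. Fix $W$ for the rest of the proof, so that all quantities are functions of $x$. Put
\[
G=\{x\in\mathbb R^m:\zeta<\infty,\ B_I\le1,\ u_{i_l}>0\text{ for all }l\}.
\]
Note that $\tau\le1$ on $G$. By \eqref{intg} and \eqref{density}, it suffices to prove
\begin{equation}\label{goal}
\int_G\tau\,\zeta^m g(u)\,dx\le5.4\,m\int_{\mathbb R^m}g .
\end{equation}

\emph{Step 2: integration along rays.} Fix a unit vector $\omega\in\mathbb R^m$, and let $\psi(t)=t/\zeta(t\omega)$ for those $t>0$ with $t\omega\in G$. For two such values $t$ and $t'=(1+\theta)t>t$, Lemma~\ref{persist} and $\zeta>3$ give
\[
\psi(t')\ge\psi(t)\,\frac{1+\theta}{1+\theta/9}.
\]
So \eqref{cov} applies with $c(t)=8/\{9\zeta(t\omega)\}$. For Borel $f\ge0$ on $\mathbb R^m$, apply it to $s\mapsto f(s\omega)s^{m-1}\one\{s>0\}$ and integrate over $\omega$. In polar coordinates this reads
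\begin{equation}\label{polar}
\int_G f(x/\zeta)\,\zeta^{-m}\,dx\le\frac98\int_{\mathbb R^m}f .
\end{equation}

For $z>0$ let $f_z(s_1,\ldots,s_m)=z^{2m}g\bigl(z^2(s_1-1),\ldots,z^2(s_m-1)\bigr)$. Then $\int f_z=\int g$ and $\zeta^mg(u)=f_\zeta(x/\zeta)\zeta^{-m}$. Let $z_1>0$, and let $h\ge0$ be nonincreasing on $[z_1,\infty)$. At each point of $\mathbb R^m$, the quantity $h(z)z^{-2m}f_z$ is nonincreasing in $z\ge z_1$. Since $z^{2m}=z_1^{2m}+2m\int_{z_1}^zt^{2m-1}\,dt$, it follows that
\[
h(z)f_z\le h(z_1)f_{z_1}+2m\int_{z_1}^\infty h(t)f_t\,\frac{dt}{t}\qquad\text{for all }z\ge z_1 .
\]
The right-hand side does not depend on $z$. Using it as $f$ in \eqref{polar} gives
\begin{equation}\label{range}
\int_{G\cap\{\zeta\ge z_1\}}h(\zeta)\,\zeta^mg(u)\,dx\le\frac98\Bigl\{h(z_1)+2m\int_{z_1}^\infty h(t)\frac{dt}{t}\Bigr\}\int_{\mathbb R^m}g .
\end{equation}

\emph{Step 3: the range of $\zeta$.} Let $G_1=\{x\in G:\tau>5/(2\zeta)\}$. We claim that any two values of $\zeta$ on $G_1$ have ratio less than $3$.

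The squared singular values of the map $y\mapsto x$ sum to $m$, because the $v_{i_l}$ are unit vectors. By the arithmetic--geometric mean inequality, the largest $m-1$ singular values have product at most $\{m/(m-1)\}^{(m-1)/2}\le\sqrt e$. The smallest is therefore at least $D/\sqrt e$. Let $\mu\in L_I$ satisfy $\ip{v_{i_l}}{\mu}=1$ for every $l$. The map sends $y-\zeta\mu$ to $u/\zeta$. Using $s\le(2/e)e^{s/2}$, we find on $G_1$ that
\[
\|y-\zeta\mu\|\le\frac{\sqrt e}{\zeta D}\sum_{l=1}^mu_{i_l}\le\frac{2}{\sqrt e\,\zeta\tau}<\frac12 .
\]
Suppose that two points of $G_1$ have values $(y,\zeta)$ and $(y',\zeta')$, where $\zeta'=(1+\theta)\zeta$ and $\theta\ge2$. Then
\[
\|y'-(1+\theta)y\|\le\frac12+\frac{1+\theta}{2}\le\theta .
\]
Lemma~\ref{persist} gives $\zeta'\le\zeta+\theta/\zeta<(1+\theta)\zeta$. This contradiction proves the claim.

If $G_1$ is nonempty, use $\tau\le1$ on it and apply \eqref{range} with $z_1=\inf_{G_1}\zeta$ and $h=\one_{[z_1,3z_1]}$. On $G\setminus G_1$, apply \eqref{range} with $z_1=3$ and $h(z)=5/(2z)$. Adding the two bounds,
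\[
\int_G\tau\,\zeta^mg(u)\,dx\le\frac98\Bigl\{1+2m\log3+\frac56(1+2m)\Bigr\}\int_{\mathbb R^m}g\le(2.07+4.35m)\int_{\mathbb R^m}g .
\]
For $m\ge2$ this implies \eqref{goal}, and the lemma follows by averaging over $W$.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. \textit{Ann. Statist.} \textbf{29} 1165--1188.

Blanchard, G. and Roquain, E. (2008). Two simple sufficient conditions for FDR control. \textit{Electron. J. Stat.} \textbf{2} 963--992.

Chi, Z., Ramdas, A. and Wang, R. (2025). Multiple testing under negative dependence. \textit{Bernoulli} \textbf{31}. arXiv:2212.09706.

Delattre, S. and Roquain, E. (2015). New procedures controlling the false discovery proportion via Romano--Wolf's heuristic. \textit{Ann. Statist.} \textbf{43} 1141--1177.

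Dobriban, E. (2026). The Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.

Fithian, W. and Lei, L. (2022). Conditional calibration for false discovery rate control under dependence. \textit{Ann. Statist.} \textbf{50} 3091--3118.

Goeman, J. J., Meijer, R. J., Krebs, T. J. P. and Solari, A. (2019). Simultaneous control of all false discovery proportions in large-scale multiple hypothesis testing. \textit{Biometrika} \textbf{106} 841--856.

Guo, W., He, L. and Sarkar, S. K. (2014). Further results on controlling the false discovery proportion. \textit{Ann. Statist.} \textbf{42} 1070--1101.

Hochberg, Y. (1988). A sharper Bonferroni procedure for multiple tests of significance. \textit{Biometrika} \textbf{75} 800--802.

Hommel, G. (1983). Tests of the overall hypothesis for arbitrary dependence structures. \textit{Biom. J.} \textbf{25} 423--430.

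Hommel, G. (1988). A stagewise rejective multiple test procedure based on a modified Bonferroni test. \textit{Biometrika} \textbf{75} 383--386.

Lehmann, E. L. and Romano, J. P. (2005). Generalizations of the familywise error rate. \textit{Ann. Statist.} \textbf{33} 1138--1154.

Lei, L. (2026). How much can Gaussian dependence inflate the Benjamini--Hochberg procedure's FDR? arXiv:2607.14812.

Lyu, C. and Wang, R. (2026). On the false discovery rate of one-sided p-values under Gaussian dependence. arXiv:2611.19589.

Romano, J. P. and Shaikh, A. M. (2006). Stepup procedures for control of generalizations of the familywise error rate. \textit{Ann. Statist.} \textbf{34} 1850--1873.

Samuel-Cahn, E. (1996). Is the Simes improved Bonferroni procedure conservative? \textit{Biometrika} \textbf{83} 928--933.

Sarkar, S. K. (1998). Some probability inequalities for ordered $\mathrm{MTP}_2$ random variables: A proof of the Simes conjecture. \textit{Ann. Statist.} \textbf{26} 494--504.

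Simes, R. J. (1986). An improved Bonferroni procedure for multiple tests of significance. \textit{Biometrika} \textbf{73} 751--754.

Su, W. J. (2018). The FDR-linking theorem. arXiv:1812.08965.

Wei, Z. (2026). Uniform FDR consistency of the Benjamini--Hochberg procedure under Gaussian dependence. arXiv:2611.40273.

Zhang, X. (2026). Exact Simes inequalities for two-sided Gaussian tests. arXiv:2611.02513.

\endgroup

\end{document}
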